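\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\RDqRA}{\mathsf{RDqRA}}
\newcommand{\HR}{\mathbb{H}(\mathsf{RDqRA})}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\reach}{\rightsquigarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}

\begin{document}

\title[Representable DqRAs and the variety they generate]
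{Representable distributive quasi relation algebras and the variety they generate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F05, 03B47, 03G15, 03B25}
\keywords{quasi relation algebra, relation algebra, residuated lattice,
representability, decidability}

\begin{abstract}
Craig and Robinson defined representable distributive quasi relation algebras
(DqRAs) by means of posets that carry an order automorphism and a dual order
automorphism. We show that both symmetries can always be supplied: a DqRA is
representable exactly when its residuated lattice reduct is an algebra of
subrelations of a preorder with a reflexive unit. Dropping reflexivity gives
exactly the homomorphic images of representable DqRAs. The two classes differ,
so the representable DqRAs do not form a variety. Their equational theory is
decidable and has the finite model property, although it is not finitely based.
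A relation algebra is representable as a DqRA only if it is representable in the
classical sense. Hence non-representable DqRAs exist, and representability of
finite DqRAs is undecidable. All totally ordered DqRAs and all DqRAs with at most
four elements are representable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The basic facts about the class $\RRA$ of representable relation algebras took
half a century to establish. Not every relation algebra belongs to it
(Lyndon~\cite{Lyn50}), it is a variety (Tarski~\cite{Tar55}), it has no finite
axiomatisation (Monk~\cite{Monk64}), and no algorithm recognises its finite
members (Hirsch and Hodkinson~\cite{HH01}). Its equational theory is undecidable,
by a theorem of Tarski (see~\cite{Mad06}).

Galatos and Jipsen~\cite{GJ13} introduced quasi relation algebras, a larger
variety whose equational theory is decidable. For the distributive ones (DqRAs),
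Craig and Robinson~\cite{CR} found a concrete model. Their main theorem builds a
DqRA of binary relations from a poset with an order automorphism $\alpha$ and a
compatible dual order automorphism $\beta$. The algebras that embed into these
form the class $\RDqRA$. They asked whether $\RDqRA$ is a variety and whether
some DqRA lies outside it. They also raised the possibility that a
non-representable relation algebra becomes representable in the new sense.

Later work has represented Sugihara monoids~\cite{CR-Sug}, many small
algebras~\cite{CJR} and algebras arising from pregroups~\cite{CR-pre}. Under
suitable hypotheses, representability is preserved by nested
sums~\cite{CMR-sums}, contractions~\cite{CMR-con} and wreath products~\cite{MR}.
The last of these papers also describes representability of finite DqRAs by
networks. To our knowledge the questions above have remained open. For
representable weakening relation algebras, where $\alpha$ is the identity and the
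lattice bounds are in the signature, Jipsen and \v{S}emrl~\cite{JS23} proved that
the class is not a variety. That result does not transfer directly: the
three-element Sugihara chain is non-representable in their sense but lies in
$\RDqRA$.

We extend the construction of~\cite{CR} so that it starts from a preorder with no
symmetry at all. This leads to the following results, where relational models are
as in Definition~\ref{def:model}.
\begin{enumerate}
\item A DqRA is in $\RDqRA$ if and only if its residuated lattice reduct has a
reflexive relational model (Theorem~\ref{thm:main}). It is in the variety
generated by $\RDqRA$ if and only if that reduct has a relational model
(Theorem~\ref{thm:variety}).
\item $\RDqRA$ is a quasivariety but not a variety (Theorem~\ref{thm:notvar}).
\item The equational theory of $\RDqRA$ is decidable, and is the equational
theory of its finite members (Theorem~\ref{thm:dec}). It is not finitely based
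(Theorem~\ref{thm:nfa}).
\item The relation algebras in $\RDqRA$ are exactly those in $\RRA$
(Theorem~\ref{thm:RA}).
\item Every totally ordered DqRA is representable, and so are the four small
algebras left unresolved in~\cite{CR} (Corollaries~\ref{cor:chains}
and~\ref{cor:four}).
\end{enumerate}

Section~\ref{sec:qRAs} fixes notation and Section~\ref{sec:construct} contains the
constructions. The two characterisations are proved in Section~\ref{sec:RDqRA}.
Section~\ref{sec:eq} treats the equational theory and Section~\ref{sec:small}
treats chains and small algebras. Some open questions are listed in
Section~\ref{sec:conclusions}.

\section{Quasi relation algebras}\label{sec:qRAs}

An \emph{InFL-algebra} is a residuated lattice with a constant $0$ for which
${\sim}a=a\backslash 0$ and $-a=0/a$ are mutually inverse. We write it as
$\A=\langle A,\wedge,\vee,\cdot,1,0,{\sim},-\rangle$, since the residuals are
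term definable. A \emph{DInFL-algebra} is a distributive one. We use the following
standard facts (see~\cite{GJ13} and~\cite[Section~2]{CR}). Both negations are dual
lattice automorphisms, ${-}{-}$ is an automorphism of $\A$, and
\[
a+b:={\sim}(-b\cdot -a)=-({\sim}b\cdot{\sim}a).
\]
For $i\in\Z$ we write $-^i$ for the $i$th power of $-$, so that $-^{-1}={\sim}$.

The \emph{dual} of $\A$ is $\A^d=\langle A,\vee,\wedge,+,0,1,-,{\sim}\rangle$. It
is an InFL-algebra, being isomorphic via $\sim$ to $\A$ with its multiplication
reversed, and $\A^{dd}=\A$. A \emph{quasi relation algebra} is an InFL-algebra
with a further operation $'$ such that
\[
a''=a,\qquad (a\vee b)'=a'\wedge b',\qquad ({\sim}a)'=-(a'),\qquad (ab)'=a'+b'.
\]
Equivalently, $'$ is an involution and an isomorphism from $\A$ to $\A^d$.

Let $\alpha$ be a permutation of a set $X$. For $R\subseteq X^2$ put
\begin{equation}\label{eq:neg}
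-R=\{(x,y)\mid (y,\alpha x)\notin R\},\qquad
{\sim}R=\{(x,y)\mid(\alpha^{-1}y,x)\notin R\}.
\end{equation}
These operations are mutually inverse. We call $R$ \emph{$\alpha$-invariant} if
$(x,y)\in R$ is equivalent to $(\alpha x,\alpha y)\in R$, that is, if
${-}{-}R=R$. Given a preorder $\le$ on $X$, we call $R$ a \emph{weakening
relation} if ${\le}\comp R\comp{\le}=R$, where $\comp$ is composition.

\begin{thm}[{\cite[Theorems~3.12 and~3.15]{CR}}]\label{thm:CR}
Let $\alpha$ be an automorphism of a poset $(X,\le)$. The weakening relations form
a DInFL-algebra $\W(X,\le,\alpha)$ under $\cap$, $\cup$, $\comp$
and~\eqref{eq:neg}, with $1={\le}$ and $0=-1$. If $\beta$ is a self-inverse dual
automorphism with $\alpha\beta\alpha=\beta$, then
$R'=\{(x,y)\mid(\beta\alpha x,\beta y)\notin R\}$ makes this algebra a DqRA.
\end{thm}

These are the \emph{full} DInFL-algebras and \emph{full} DqRAs. We allow $\le$ to
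be a preorder in $\W(X,\le,\alpha)$, as the quotient poset gives an isomorphic
algebra. An algebra of either kind is \emph{representable} if it embeds into a
product of full ones. Taking disjoint unions, a product of full algebras becomes
an algebra of subrelations of an equivalence relation on a
poset~\cite[Theorem~4.4]{CR}. Since $\RDqRA$ is closed under subalgebras and
products, the variety it generates is $\HR$.

The next notion is the relativised relational semantics of the Lambek calculus, as
studied by Andr\'eka and Mikul\'as~\cite{AM94}. Units other than the identity
relation were considered in that setting by Kuznetsov~\cite{Kuz23}.

\begin{df}\label{def:model}
Let $V$ be a transitive relation on a set $X$. For $R,S\subseteq V$ put
\begin{align*}
S/R&=\{(x,y)\in V\mid \forall z\,((y,z)\in R\Rightarrow(x,z)\in S)\},\\
R\backslash S&=\{(x,y)\in V\mid \forall z\,((z,x)\in R\Rightarrow(z,y)\in S)\}.
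\end{align*}
A \emph{relational model} of a residuated lattice $\C$ over $(X,V)$ is an
injective map $h\colon C\to\mathcal P(V)$ that takes
$\wedge,\vee,\cdot,\backslash,/$ to $\cap,\cup,\comp,\backslash,/$. It is
\emph{reflexive} if $\id_X\subseteq h(1)$.
\end{df}

In a reflexive model, $V$ and $h(1)$ are preorders. The residuated lattices that
have a relational model are closed under subalgebras, under products (take
disjoint unions) and under ultraproducts (by \L o\'s's theorem). The same holds
for reflexive models.

\section{Concrete distributive quasi relation algebras}\label{sec:construct}

\subsection{Supplying the dual automorphism}

For a DInFL-algebra $\A$, let $\A^{\bowtie}$ be $\A\times\A^d$ with
$(a,b)'=(b,a)$. This is a DqRA, and the construction preserves embeddings and
surjective homomorphisms. If $\A$ is the reduct of a DqRA, then
$a\mapsto(a,a')$ embeds that DqRA into $\A^{\bowtie}$.

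The next proof places a two-element antichain between a poset and its dual. A
four-point instance is~\cite[Example~5.6]{CR}; compare also~\cite{CMR-sums}.

\begin{lem}\label{lem:double}
If $\A$ is a full DInFL-algebra, then $\A^{\bowtie}$ embeds into a full DqRA.
\end{lem}

\begin{proof}
Let $\A=\W(X,\le,\alpha)$. Let $\bar X=\{\bar x\mid x\in X\}$ be a copy of the dual
poset, and let $M$ be a two-element antichain. Let $Z$ be the ordinal sum of $X$,
$M$ and $\bar X$, in this order. Extend $\alpha$ to $Z$ by swapping the points of
$M$ and setting $\alpha\bar x=\overline{\alpha^{-1}x}$. Let $\beta$ fix $M$
pointwise and swap $x$ with $\bar x$. The hypotheses of Theorem~\ref{thm:CR} hold,
so we have a full DqRA on $Z$.

Let $\bar\A$ be the full DInFL-algebra on $\bar X$. Let $\Lambda$ be the set of
pairs that go from one of the three summands to a later one. For $R\in A$ and
$S\in\bar A$ put
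\[
R\oplus S=R\cup\id_M\cup S\cup\Lambda.
\]
This map is injective and preserves $\cap$, $\cup$ and $1$. It preserves
composition, because no pair in $R\oplus S$ goes to an earlier summand and every
pair in $\Lambda$ factors through a point of $M$. It preserves $-$, because
$-\id_M=\id_M$ on $M$, and because for $u,v$ in different summands exactly one of
$(u,v)$ and $(v,\alpha u)$ is in $\Lambda$. So $\oplus$ embeds $\A\times\bar\A$
into $\W(Z,\le,\alpha)$.

For $u,v$ in different summands, exactly one of $(u,v)$ and
$(\beta\alpha u,\beta v)$ is in $\Lambda$. For $u,v\in M$ we have
$\beta\alpha u\neq\beta v$ if and only if $u=v$. Therefore
$(R\oplus S)'=S^\ddagger\oplus R^\dagger$ for certain maps
$\dagger\colon A\to\bar A$ and $\ddagger\colon\bar A\to A$. As $'$ is an involution
and an isomorphism onto the dual algebra, $\dagger$ is an isomorphism
$\A^d\to\bar\A$ with inverse $\ddagger$. Hence $(R,S)\mapsto R\oplus S^\dagger$ is
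the required embedding.
\end{proof}

\subsection{Algebras from graded systems}

\begin{df}
A \emph{graded system} is a tuple $\Y=(Y,\le,T,\alpha,\ell)$, where $\alpha$ is a
permutation of $Y$, the relations $\le$ and $T$ are $\alpha$-invariant preorders,
$\ell\colon Y\to\Z$, and
\begin{enumerate}[\normalfont (i)]
\item $\ell(\alpha x)=\ell(x)+1$, and $x\,T\,y$ implies $\ell(x)\le\ell(y)$;
\item $B\subseteq{\le}\subseteq T$, where $B:=-T$.
\end{enumerate}
The \emph{degree} of $(x,y)$ is $\ell(y)-\ell(x)$. The pairs in $T\setminus B$ are
called \emph{core pairs}.
\end{df}

Since $T$ is an $\alpha$-invariant preorder, \eqref{eq:neg} gives
\begin{equation}\label{eq:absorb}
T\comp B=B=B\comp T\qquad\text{and}\qquad -B=T.
\end{equation}
The map $(x,y)\mapsto(y,\alpha x)$ interchanges $B$ with the complement of $T$,
permutes the core pairs, and turns degree $i$ into degree $1-i$. So core pairs
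have degree $0$ or $1$, and all pairs of higher degree lie in $B$.

Let $\Int(\Y)$ consist of the weakening relations $R$ with
$B\subseteq R\subseteq T$. Its operations are $\cap$, $\cup$, the
negations~\eqref{eq:neg}, the constants $1={\le}$ and $0=-1$, and the product
\[
R\circ S=(R\comp S)\cup B.
\]
Thus a pair in $B$ belongs to a product even when it has no intermediate point.
One extra copy of $Y$ provides all the missing points.

\begin{prop}\label{prop:int}
For every graded system $\Y$, the algebra $\Int(\Y)$ embeds into a full
DInFL-algebra.
\end{prop}

\begin{proof}
Let $L$ consist of $B$ and the pairs of degree $0$ in $T$. By~\eqref{eq:absorb},
$L$ is an $\alpha$-invariant preorder. If $(x,y)$ is a core pair, then exactly one
of $(x,y)$ and $(y,\alpha x)$ has degree $0$. Hence $-L=L$.

Let $\alpha$ act on $Y\times\{0,1\}$ in the first coordinate, and write relations
on this set as $2\times2$ matrices of relations on $Y$. For $R$ in $\Int(\Y)$ put
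\[
R^\sharp=\begin{pmatrix}R&T\\ B&L\end{pmatrix}.
\]
This map is injective and preserves $\cap$ and $\cup$. By~\eqref{eq:absorb} and the
reflexivity of $L$,
\[
R^\sharp\comp S^\sharp=
\begin{pmatrix}(R\comp S)\cup(T\comp B)&(R\comp T)\cup(T\comp L)\\
(B\comp S)\cup(L\comp B)&(B\comp T)\cup(L\comp L)\end{pmatrix}=(R\circ S)^\sharp.
\]
Also
\[
-(R^\sharp)=\begin{pmatrix}-R&-B\\ -T&-L\end{pmatrix}=(-R)^\sharp.
\]
It follows that ${\le}^\sharp$ is an $\alpha$-invariant preorder and that each
$R^\sharp$ is a weakening relation for it. So $\sharp$ embeds $\Int(\Y)$ into
$\W(Y\times\{0,1\},\le^\sharp,\alpha)$.
\end{proof}

\begin{ex}
Take $Y=\Z$ with $\alpha x=x+1$ and $\ell(x)=x$, and let both $\le$ and $T$ be the
usual order. Then $B=\{(x,y)\mid x+2\le y\}$. The relations $B$, $<$ and $\le$ form
a subalgebra of $\Int(\Y)$, namely the chain $0<a<1$ with $a^2=0$. By
Proposition~\ref{prop:int} and Lemma~\ref{lem:double} this chain is a representable
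DqRA. By~\cite[Theorem~5.12]{CR} it has no representation over a finite poset.
\end{ex}

\subsection{Constructing algebras from relational models}

We now obtain graded systems from relational models. On the algebraic side we use
the ordered case of Barr's non-symmetric Chu construction~\cite{Barr95}. The
underlying set is modelled on the repetitive algebra of Hughes and
Waschb\"usch~\cite{HW83}.

Let $\C$ be a residuated lattice and let $z\in C$. Give $C^{\Z}$ the lattice order
of $\C$ in even coordinates and the reverse order in odd coordinates. Define
\[
(cd)_{2n}=c_{2n}d_{2n},\qquad
(cd)_{2n+1}=(d_{2n+1}/c_{2n})\wedge(d_{2n+2}\backslash c_{2n+1}),
\]
and let $(-c)_i=c_{i+1}$ and $({\sim}c)_i=c_{i-1}$. Interpret $1$ as the sequence
$u$ with $u_{2n}=1$ and $u_{2n+1}=z$, and interpret $0$ as $-u$. Let
\[
\Ch(\C,z)=\{\,c\in C^{\Z}\mid c_{i+1}c_i\le z\text{ for all }i\in\Z\,\}.
\]
The formula for the product shows that $c\in\Ch(\C,z)$ if and only if $uc=c=cu$.

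\begin{thm}\label{thm:chu}
If $\C$ has a reflexive relational model and $z\in C$, then $\Ch(\C,z)$ is closed
under the operations above and embeds into a full DInFL-algebra. Consequently
$\Ch(\C,z)^{\bowtie}$ embeds into a full DqRA.
\end{thm}

\begin{proof}
Let $h$ be a reflexive model over $(X,V)$. Put $Y=X\times\Z$, write $x_n$ for
$(x,n)$, and let $\alpha x_n=x_{n+1}$ and $\ell(x_n)=n$. Let $x_n\,T\,y_m$ hold if
$n<m$, or if $n=m$ and $x\,V\,y$. Then $B=-T$ consists of the pairs of degree at
least $2$ and the pairs $(x_n,y_{n+1})$ with $(y,x)\notin V$.

For $c\in C^{\Z}$, let $K(c)$ contain every pair of degree at least $2$ and no pair
of negative degree, and let
\begin{align*}
(x_n,y_n)\in K(c)&\iff(x,y)\in h(c_{2n}),\\
(x_n,y_{n+1})\in K(c)&\iff(y,x)\notin h(c_{2n+1}).
\end{align*}
Then $B\subseteq K(c)\subseteq T$, and $K$ is a lattice embedding. From~\eqref{eq:neg}
we get $-K(c)=K(-c)$.

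We claim that $K(c)\circ K(d)=K(cd)$. In degrees other than $1$ this is immediate.
An intermediate point for $(x_n,y_{n+1})$ has the form $w_n$ or $w_{n+1}$. So this
pair lies outside $K(c)\circ K(d)$ if and only if $(y,x)\in V$ and, for all $w\in X$,
\begin{align*}
(x,w)\in h(c_{2n})&\Longrightarrow(y,w)\in h(d_{2n+1}),\\
(w,y)\in h(d_{2n+2})&\Longrightarrow(w,x)\in h(c_{2n+1}).
\end{align*}
This says that $(y,x)\in h(d_{2n+1}/c_{2n})\cap h(d_{2n+2}\backslash c_{2n+1})$,
which proves the claim.

The relation $K(u)$ is reflexive and $\alpha$-invariant, and it is transitive
because $uu=u$. So $\Y=(Y,K(u),T,\alpha,\ell)$ is a graded system. Moreover, $K(c)$
is a weakening relation if and only if $uc=c=cu$. Thus $\Ch(\C,z)$ is the preimage
of $\Int(\Y)$ under $K$. Now apply Proposition~\ref{prop:int} and
Lemma~\ref{lem:double}.
\end{proof}

\begin{lem}\label{lem:j}
Every InFL-algebra $\A$ embeds into $\Ch(\A,0)$ by $a\mapsto(-^ia)_{i\in\Z}$.
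\end{lem}

\begin{proof}
The image lies in $\Ch(\A,0)$ because $(-b)b\le0$ for all $b$. The map is injective
and preserves the lattice operations, the negations and the constants. For
products, observe that
\[
-(ab)=(-b)/a=({-}{-}b)\backslash(-a),
\]
since $x$ lies below any one of these elements exactly when $xab\le0$. Now apply
the automorphisms $-^{2n}$.
\end{proof}

\section{Representable algebras and their homomorphic images}\label{sec:RDqRA}

\subsection{The representation theorem}

\begin{thm}\label{thm:main}
For a DqRA $\A$ the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\A$ embeds into a single full DqRA;
\item $\A$ is representable;
\item the DInFL-algebra reduct of $\A$ is representable;
\item the residuated lattice reduct of $\A$ has a reflexive relational model.
\end{enumerate}
In particular, $\RDqRA$ is a quasivariety.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). The residuals of a full algebra
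are those of Definition~\ref{def:model} with $V=X^2$, so (iii) implies (iv). Assume
(iv). Then $\A$ embeds into $\A^{\bowtie}$, which embeds into $\Ch(\A,0)^{\bowtie}$
by Lemma~\ref{lem:j}. So Theorem~\ref{thm:chu} gives (i). The last statement holds
because (iv) is preserved by subalgebras, products and ultraproducts.
\end{proof}

For a relation algebra $\A$, let $d(\A)$ be its DqRA term reduct, in which $'$ is
Boolean complement and ${\sim}a=-a=(a')^\smile$.

\begin{thm}\label{thm:RA}
For every relation algebra $\A$, we have $d(\A)\in\RDqRA$ if and only if
$\A\in\RRA$.
\end{thm}

\begin{proof}
If $\A\in\RRA$, use the discrete order with $\alpha=\beta=\id$. Conversely, let $h$
represent $d(\A)$ on a poset $(X,\le)$. Then $h(\top)$ is a preorder. Put
\[
X_0=\{x\mid(x,x)\notin h(\bot)\},\qquad
E=h(\top)\cap h(\top)^\smile\cap(X_0\times X).
\]
As $\top\bot=\bot=\bot\top$, the relation $E$ is an equivalence relation on $X_0$
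and is disjoint from $h(\bot)$. So $g(a)=h(a)\cap E$ defines a Boolean homomorphism
into $\mathcal P(E)$. If $(x,y)\in E$ and $(x,z),(z,y)\in h(\top)$, then $z$ is in
the $E$-class of $x$. Hence $g$ preserves composition.

Let $(x,y)\in g(a)$. If $(y,x)\in g((a^\smile)')$, then
$(x,x)\in g(1\wedge a\cdot(a^\smile)')=g(\bot)=\varnothing$. Thus
$g(a)^\smile\subseteq g(a^\smile)$, and the same inclusion for $a^\smile$ gives
equality. In particular the partial order $g(1)$ is symmetric, so
$g(1)=\id_{X_0}$.

Finally, suppose that $g(a)=\varnothing$. Then $g(a\top)=\varnothing$, so
$h((a\top)')$ contains $(x,x)$ for all $x\in X_0$. It contains the other diagonal
pairs too, as they lie in $h(\bot)$. Being a weakening relation, it contains
$h(1)$. Hence $1\wedge a\top=\bot$, which in a relation algebra forces $a=\bot$. So
$g$ is a representation of $\A$.
\end{proof}

There is a non-representable relation algebra with $16$ elements~\cite{McK70}, and
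membership of finite relation algebras in $\RRA$ is undecidable~\cite{HH01}. This
gives the following.

\begin{cor}\label{cor:undec}
There is a non-representable DqRA with $16$ elements. It is undecidable whether a
finite DqRA is representable.
\end{cor}

\subsection{Homomorphic images}

\begin{lem}\label{lem:cover}
A residuated lattice with a relational model is a homomorphic image of one with a
reflexive relational model.
\end{lem}

\begin{proof}
Let $h$ be a model of $\D$ over $(X,V)$. Replace $X$ by $X\times\mathbb Q$, and
replace each relation $R$ by $\{((x,p),(y,q))\mid (x,y)\in R,\ p<q\}$. Since
$\mathbb Q$ is dense and has no endpoints, this is again a model. So we may assume
that $V$ is irreflexive.

Put $V_1=V\cup\id_X$ and ${\le}=h(1)\cup\id_X$. The weakening relations contained
in $V_1$ form a residuated lattice with unit $\le$, the residuals being taken
relative to $V_1$. Let $C$ consist of those $R$ for which $R\cap V\in h(D)$. It
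contains $\le$ and every $h(a)$. Define $\pi\colon C\to D$ by $h(\pi R)=R\cap V$.

Let $\pi R=a$. Then $R\comp h(1)\subseteq R\cap V=h(a)$, so for every $b\in D$,
\[
h(ab)\subseteq R\comp h(b)=R\comp h(1)\comp h(b)\subseteq h(ab).
\]
Thus $R\comp h(b)=h(ab)$, and symmetrically $h(b)\comp R=h(ba)$. Now let also
$\pi S=b$. A pair in $V$ is not a composite of two diagonal pairs, so
\[
(R\comp S)\cap V=(h(a)\comp S)\cup(R\comp h(b))=h(ab).
\]
By transitivity of $V$ we have $(S/R)\cap V\subseteq h(b/a)$. The reverse inclusion
holds because $h(b/a)\comp R=h((b/a)a)\subseteq S$. The other residual is
symmetric, and the lattice operations are clear. So $C$ is a subuniverse and $\pi$
is a surjective homomorphism.
\end{proof}

For the converse we replace points by shrinking intervals, chosen so that the
relations between them no longer distinguish congruent elements.

\begin{prop}\label{prop:image}
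Every homomorphic image of a residuated lattice with a reflexive relational model
has a relational model.
\end{prop}

\begin{proof}
Let $\pi\colon\C\to\D$ be surjective, and let $h$ be a reflexive model of $\C$ over
$(X,V)$. Since $\D$ embeds into an ultraproduct of its finitely generated
subalgebras, we may assume that $\D$ and $\C$ are countable. Passing to an
elementary extension, we may assume that $(X,V,(h(c))_{c\in C})$ is
$\omega$-saturated. Write $x\,[c]\,y$ for $(x,y)\in h(c)$.

Let $F=\{e\in C\mid e\le1,\ \pi e=1\}$. This set is closed under products and
meets. Taking $f=1\wedge(d/c)\wedge(c\backslash d)$, we see that
\begin{equation}\label{eq:F}
\pi c\le\pi d\quad\Longrightarrow\quad fc\le d\text{ and }cf\le d
\text{ for some }f\in F.
\end{equation}
Write $x\ll y$ if $x\,[e]\,y$ for all $e\in F$. An \emph{interval} is a pair
$I=(I^-,I^+)$ with $I^-\ll I^+$. Since $I^-\,[ee]\,I^+$ for every $e\in F$,
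saturation gives a \emph{midpoint} $m$ with $I^-\ll m\ll I^+$. We call $(I^-,m)$ a
\emph{lower half} and $(m,I^+)$ an \emph{upper half} of $I$.

Let $R$ be $V$ or some $h(c)$. A pair of intervals $(I,J)$ \emph{affirms} $R$ if
$(I^+,J^-)\in R$, and \emph{denies} $R$ if $(I^-,J^+)\notin R$. Since
$h(1)\comp R\comp h(1)=R$, these properties exclude each other, and each persists
when an interval is replaced by a half. We write $c$ for $h(c)$ in this context.
Four operations on intervals are available. In them $m$ denotes a midpoint of $I$.

\smallskip
(a) \emph{After halving $I$ and $J$, we can make $(I,J)$ affirm or deny $R$.} Let
$m'$ be a midpoint of $J$. If $(m,m')\in R$, take the lower half of $I$ and the
upper half of $J$. Otherwise take the other two halves.

\smallskip
(b) \emph{If $(I,J)$ affirms $cd$, then after halving $I$ there is an interval $K$
such that $(I,K)$ affirms $c$ and $(K,J)$ affirms $d$.} For $e\in F$ we have
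$\pi(cd)=\pi(ced)$, so $m\,[ced]\,J^-$ by~\eqref{eq:F}. Saturation gives an
interval $K$ with $m\,[c]\,K^-$ and $K^+\,[d]\,J^-$. Take the lower half of $I$.

\smallskip
(c) \emph{If $(I,J)$ affirms $V$ and denies $d/c$, then after halving $I$ there is
an interval $K$ such that $(J,K)$ affirms $c$ and $(I,K)$ denies $d$.} Let
$e\in F$. If $m\,[d/(ce)]\,J^+$, then $I^-\,[d/c]\,J^+$ by~\eqref{eq:F}, which is
false. As $(m,J^+)\in V$, there are therefore $k,k'$ with $J^+\,[c]\,k\,[e]\,k'$
and $(m,k')\notin h(d)$. By saturation, one pair $K=(k,k')$ works for all $e$. Take
the upper half of $I$. Symmetrically, if $(I,J)$ affirms $V$ and denies
$c\backslash d$, then after halving $J$ there is $K$ such that $(K,I)$ affirms $c$
and $(K,J)$ denies $d$.

\smallskip
(d) \emph{If $\pi c\nle\pi d$, then some pair of intervals affirms $c$ and denies
$d$.} For each $e\in F$ we have $ece\nle d$. So there are points with
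$x\,[e]\,x'\,[c]\,y'\,[e]\,y$ and $(x,y)\notin h(d)$. By saturation, one choice
works for all $e$. Take $I=(x,x')$ and $J=(y',y)$.

\smallskip
We now run a construction in $\omega$ stages. At each stage, finitely many
rationals $p$ carry an interval $I_p$. A stage performs (d), or performs one of
(a)--(c) on a pair $(I_p,I_q)$ with $p<q$. New intervals are put at unused
rationals: between $p$ and $q$ in (b), above $q$ or below $p$ in the two forms of
(c), and in increasing order in (d). There are countably many such tasks. We
schedule each of them infinitely often, skipping it when its hypothesis fails.

Let $g(c)$ be the set of pairs $p<q$ for which $(I_p,I_q)$ eventually affirms $c$.
Define $V^*$ from $V$ in the same way. Then $V^*$ is transitive,
$g(c)\subseteq V^*$, and $g$ is a lattice homomorphism with
$g(c)\comp g(d)\subseteq g(cd)$. By (b), this inclusion is an equality. It follows
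that $g(d/c)\subseteq g(d)/g(c)$, and (a) and (c) give the reverse inclusion. The
same holds for $\backslash$.

Suppose that $\pi c\le\pi d$. By~\eqref{eq:F}, a pair of intervals that affirms $c$
cannot deny $d$. So $g(c)\subseteq g(d)$ by (a). Conversely, $g(c)\subseteq g(d)$
implies $\pi c\le\pi d$ by (d). Hence $\pi c\mapsto g(c)$ is a relational model of
$\D$.
\end{proof}

\begin{thm}\label{thm:variety}
A DqRA belongs to the variety generated by $\RDqRA$ if and only if its residuated
lattice reduct has a relational model. Moreover, if $\D$ is any residuated lattice
with a relational model and $z\in D$, then $\Ch(\D,z)$ is a DInFL-algebra and
$\Ch(\D,z)^{\bowtie}$ belongs to this variety.
\end{thm}

\begin{proof}
We begin with the second statement. By Lemma~\ref{lem:cover} there is a surjection
$\pi\colon\C\to\D$ where $\C$ has a reflexive model. Choose $z_0$ with
$\pi z_0=z$. Applied coordinatewise, $\pi$ preserves all operations and maps
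$\Ch(\C,z_0)$ into $\Ch(\D,z)$. To see that it is onto, take $d\in\Ch(\D,z)$ and
any $c\in C^{\Z}$ mapped to $d$. Replace each $c_{2n+1}$ by
\[
c_{2n+1}\wedge(z_0/c_{2n})\wedge(c_{2n+2}\backslash z_0).
\]
The new sequence lies in $\Ch(\C,z_0)$ and is still mapped to $d$. The second
statement now follows from Theorem~\ref{thm:chu}.

If the reduct of a DqRA $\A$ has a relational model, then $\A$ embeds into
$\Ch(\A,0)^{\bowtie}$, and so it lies in the variety $\HR$. The converse follows
from Theorem~\ref{thm:main} and Proposition~\ref{prop:image}.
\end{proof}

\section{Equations of representable distributive quasi relation algebras}
\label{sec:eq}

\subsection{Decidability}

For a graded system $\Y$ and $q\ge1$, let $\Int_q(\Y)$ be the subalgebra of
$\Int(\Y)$ formed by the $\alpha^q$-invariant relations. These are the fixed points
of the automorphism $-^{2q}$. A member of $\Int(\Y)$ is determined by its core
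pairs, which have degree $0$ or $1$. So $\Int_q(\Y)$ is finite whenever $\alpha$
has finitely many orbits.

A \emph{literal} is a term $0$, $1$ or $-^jp$, where $p$ is a variable and
$j\in\Z$. A term is \emph{normal} if it is built from literals by
$\wedge,\vee,\cdot$ and $+$. Every InFL-term is equivalent to a normal one. Define
the size $|s|$ of a normal term to be $1$ for a literal, and $|s_1|+|s_2|+1$ for a
term with immediate subterms $s_1,s_2$. We do not look inside literals when taking
subterms. By~\eqref{eq:neg}, in a full algebra
\begin{equation}\label{eq:plus}
(x,y)\in R+S\iff\text{for all $z$, either }(x,\alpha z)\in R\text{ or }(z,y)\in S.
\end{equation}
In $\Int(\Y)$ the same equivalence holds for $(x,y)\in T$, because ${\sim}B=T$.

The next proof is a form of selective filtration. We unwind a counterexample along
$\alpha$ and add intermediate points only where they are needed. A weight on paths
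shows that finitely many orbits suffice.

\begin{prop}\label{prop:fmp}
Let $t$ be a normal term of size $N$, and let $k\ge0$ bound $|j|$ for all its
literals $-^jp$. If $t\le0$ fails in a full DInFL-algebra, then it fails in
$\Int_{2(N+k+1)}(\Y)$ for some graded system $\Y$ with at most $(5N^2)^{2^N}$
orbits.
\end{prop}

\begin{proof}
Fix a valuation in $\W(X,\le_X,\alpha)$ that refutes $t\le0$, and write $s^X$ for
the value of a term $s$. Some $(v,w)\in t^X$ lies outside $0$, that is,
$w\le_X\alpha v$. Hence $(v,\alpha v)\in t^X$.

\smallskip
\emph{Step 1: a weighted graph.} We build a directed graph on a set $Y$ with
positive integer weights. It comes with an automorphism $\alpha$, a map
$f\colon Y\to X$ commuting with $\alpha$, and a map $\ell\colon Y\to\Z$ that
satisfies $\ell(\alpha x)=\ell(x)+1$ and does not decrease along edges. Write
$x\reach y$ if there is a possibly empty path from $x$ to $y$. In that case let
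$\delta(x,y)$ be the largest weight of such a path. The construction will show that
this maximum exists.

Start with one infinite orbit $\{\alpha^io\mid i\in\Z\}$, with $f(o)=v$ and
$\ell(o)=0$, and with edges $\alpha^io\to\alpha^{i+1}o$ of weight $N$. A
\emph{demand} is a triple $(x,s,y)$, where $s$ is a subterm of $t$ and
\[
x\reach y\reach\alpha x,\qquad \delta(x,y)\ge|s|,\qquad
(fx,fy)\in s^X,\qquad |\ell(x)|+|s|\le N.
\]
For example, $(o,t,\alpha o)$ is a demand.

Suppose that a demand $(x,s,y)$ with $s=s_1\cdot s_2$ has not yet been treated. Add
a new infinite orbit $\{\alpha^iz\mid i\in\Z\}$ with $\ell(z)=\ell(x)$. Choose $fz$
so that $(fx,fz)\in s_1^X$ and $(fz,fy)\in s_2^X$. For every $i$, add an edge
$\alpha^ix\to\alpha^iz$ of weight $|s_1|$ and an edge $\alpha^iz\to\alpha^iy$ of
weight $|s_2|$.

The detour through $\alpha^iz$ has weight $|s|-1<\delta(x,y)$. So neither $\reach$
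nor $\delta$ changes between old vertices. In particular, all the maxima exist and
demands remain demands. The triples $(x,s_1,z)$ and $(z,s_2,y)$ are now demands as
well.

\smallskip
\emph{Step 2: termination.} Put $\rho(x)=\delta(x,\alpha x)$. This is constant on
orbits, and $\rho(o)=N$. For the vertex $z$ just added, every path from $z$ to
$\alpha z$ begins with $z\to y$ and ends with $\alpha x\to\alpha z$. Hence
\[
0\le\rho(z)=|s|-1+\delta(y,\alpha x)<\delta(x,y)+\delta(y,\alpha x)
\le\min\{\rho(x),\rho(y)\}.
\]
At any stage, let $m_i$ be the number of orbits on which $\rho\ge N-i$. Then
$m_0=1$. A demand is determined by the orbits of $x$ and $y$, the value $\ell(x)$
(fewer than $2N$ choices), the degree of $(x,y)$ (two choices) and the subterm $s$
(at most $N$ choices). So
\[
m_{i+1}\le1+4N^2m_i^2\le5N^2m_i^2.
\]
By induction $5N^2m_i\le(5N^2)^{2^i}$. The total number of orbits is $m_N$. Thus
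the construction stops, with every product demand treated and with at most
$(5N^2)^{2^N}$ orbits.

\smallskip
\emph{Step 3: the graded system.} Let
\[
U=\{(x,y)\mid\ell(x)<\ell(y)\text{ and not }y\reach\alpha x\},\qquad
T={\reach}\cup U.
\]
The relation $U$ is closed under composition with $\reach$ on either side. It
contains every pair of degree at least $2$, and hence contains $U\comp U$. So $T$
is an $\alpha$-invariant preorder along which $\ell$ does not decrease.
By~\eqref{eq:neg}, a pair $(x,y)$ lies in $B=-T$ if and only if $y\reach\alpha x$
fails and either $\ell(x)<\ell(y)$ or $x\reach y$. Therefore $B\subseteq T$, and
\begin{equation}\label{eq:core}
(x,y)\in T\setminus B\iff x\reach y\reach\alpha x.
\end{equation}

For $R\subseteq X^2$ put $R^f=B\cup\{(x,y)\in T\mid(fx,fy)\in R\}$. Then
$R^f\comp S^f\subseteq(R\comp S)^f$ by~\eqref{eq:absorb}. Checking separately the
pairs in $B$, in $T\setminus B$ and outside $T$ gives $(-R)^f=-(R^f)$. It follows
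that $\Y=(Y,(\le_X)^f,T,\alpha,\ell)$ is a graded system, and that
$R^f\in\Int(\Y)$ for every weakening relation $R$ on $X$.

\smallskip
\emph{Step 4: a periodic valuation.} Put $r=N+k$ and $q=2r+2$. Call a core pair
$(x,y)$ \emph{central} if $|\ell(x)|\le r$. For a variable $p$, let $R_p$ be the
least member of $\Int(\Y)$ that contains the central pairs of $(p^X)^f$. Then
$R_p\subseteq(p^X)^f$. If $(x',y')$ is a core pair of $R_p$, then $x'\le x$ and
$y\le y'$ for some central pair $(x,y)$. Hence
$\ell(x')\le\ell(x)\le\ell(y')\le\ell(x')+1$, and so $-r-1\le\ell(x')\le r$.

Let $p^Y$ be the union of the translates of $R_p$ under all powers of $\alpha^q$.
Then $p^Y\in\Int_q(\Y)$, and $p^Y$ agrees with $(p^X)^f$ on central pairs. Write
$s^Y$ for the value of $s$ under this valuation.

\smallskip
\emph{Step 5: every demand $(x,s,y)$ satisfies $(x,y)\in s^Y$.} We use induction on
$s$. By~\eqref{eq:core}, $(x,y)$ is a core pair.

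If $s$ is $0$ or $1$, then $s^Y=(s^X)^f$. Let $s=-^jp$. Membership of $(x,y)$ in
$-^jR$ is decided by membership in $R$ of its image under the $j$th power of the
map $(x,y)\mapsto(y,\alpha x)$. Each application of this map or its inverse to a
core pair changes $\ell$ of the first coordinate by at most $1$. So the image is
central, and $(x,y)\in(s^X)^f$ gives $(x,y)\in s^Y$.

If $s=s_1\wedge s_2$, then both $(x,s_1,y)$ and $(x,s_2,y)$ are demands. If
$s=s_1\vee s_2$, then one of them is. If $s=s_1\cdot s_2$, use the two demands
created in Step~1.

Let $s=s_1+s_2$ and $z\in Y$. We verify~\eqref{eq:plus}. If $(x,\alpha z)$ or
$(z,y)$ lies in $B$, there is nothing to prove. Otherwise $z\,T\,x$ and
$y\,T\,\alpha z$. Together with $x\,T\,y$, this shows that both $(x,\alpha z)$ and
$(z,y)$ are core pairs. By~\eqref{eq:core},
\[
z\reach x\reach y\reach\alpha z.
\]
Hence $\delta(x,\alpha z)$ and $\delta(z,y)$ are at least $|s|$, and
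$\ell(x)-1\le\ell(z)\le\ell(x)$. By~\eqref{eq:plus} in $X$, either
$(fx,f\alpha z)\in s_1^X$ or $(fz,fy)\in s_2^X$. So one of $(x,s_1,\alpha z)$ and
$(z,s_2,y)$ is a demand, and the induction hypothesis applies.

\smallskip
In particular $(o,\alpha o)\in t^Y$. This pair is not in $0$, since
$\alpha o\le\alpha o$.
\end{proof}

\begin{thm}\label{thm:dec}
The equational theory of $\RDqRA$ is decidable, and the variety $\HR$ is generated
by the finite members of $\RDqRA$.
\end{thm}

\begin{proof}
Given an equation, move $'$ inwards until it is applied only to variables. Then
replace each $p'$ by a new variable $\hat p$. Call the resulting InFL-equation
$\varepsilon$. If $\varepsilon$ holds in all full DInFL-algebras, then the given
equation holds in $\RDqRA$. If $\varepsilon$ fails in a DInFL-algebra $\A$ at
$p=a_p$ and $\hat p=b_p$, then the given equation fails in $\A^{\bowtie}$ at
$p=(a_p,b_p)$, as one sees in the first coordinate.

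Since $a\le b$ is equivalent to $(-b)a\le0$, we can rewrite $\varepsilon$ as two
inequalities $t\le0$ with $t$ normal. By Proposition~\ref{prop:fmp}, an equation
that fails in $\RDqRA$ therefore fails in some $\Int_q(\Y)^{\bowtie}$, where $q$ and
the number $m$ of orbits are bounded computably in the equation. These algebras are
finite, and they are representable by Proposition~\ref{prop:int} and
Lemma~\ref{lem:double}.

It remains to list them. A graded system with $m$ orbits can be taken to have
$Y=\{1,\dots,m\}\times\Z$, with $\alpha$ the shift and $\ell$ the second
projection. It is specified by saying which of the $2m^2$ orbits of pairs of degree
$0$ or $1$ belong to $\le$ and to $T$. The axioms, and the operation tables of
$\Int_q(\Y)$, need only be checked on pairs and triples within two consecutive
levels. So the algebras can be listed effectively, and the equation can be tested
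in each of them.
\end{proof}

\begin{cor}\label{cor:rel}
The equational theory of the algebras
$\langle\mathcal P(X^2),\cap,\cup,\comp,\backslash,/\rangle$ is decidable.
\end{cor}

\begin{proof}
Each of these algebras is a reduct of a full DqRA on a discrete poset. Conversely,
the corresponding reduct of any full DqRA is a subalgebra of one of them.
\end{proof}

\subsection{Non-finite axiomatisability}

Hirsch and Mikul\'as~\cite{HM11} proved that the equational theory of algebras of
binary relations with intersection, union and a residual is not finitely based. We
obtain a result of this kind in the full signature of DqRAs. The argument uses the
familiar Monk algebras (see~\cite{HH02}) and J\'onsson's method of bounding the
number of generators~\cite{Jon91}. We also need a theorem of Comer~\cite{Com84}: a
finite integral relation algebra is representable if it has a \emph{flexible} atom,
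that is, a diversity atom lying below $ab$ for all diversity atoms $a,b$.

\begin{thm}\label{thm:nfa}
For every $k\ge1$ there is a finite DqRA outside $\HR$ whose $k$-generated
subalgebras are all representable. Hence no class $\mathsf K$ with
$\RDqRA\subseteq\mathsf K\subseteq\HR$ is finitely axiomatisable, or axiomatisable
by universal sentences with a bounded number of quantifiers.
\end{thm}

\begin{proof}
Take $n>2^{2^k}$. By Ramsey's theorem there is $m$ such that every $n$-colouring of
the edges of the complete graph on $m$ vertices has a monochromatic triangle. Let
$\mathbf M$ have the self-converse atoms $1$ and $a_i^j$, for $1\le i\le n$ and
$1\le j\le m$. We call $i$ the colour of $a_i^j$. For diversity atoms $a,b,c$, let
$c\le ab$ unless all three have the same colour, and let $1\le ab$ exactly when
$a=b$. This is an integral relation algebra. Associativity holds because the
diagonal of a quadrilateral of diversity atoms can always be given a colour that
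makes neither of its triangles monochromatic.

Any $k$ elements divide the diversity atoms into at most $2^k$ classes. So there
are two colours that meet exactly the same classes. Within each such class, join
the atoms of these two colours into one block. The blocks and the remaining atoms
generate a Boolean subalgebra containing the $k$ elements. A block contains atoms
of two colours, so its product with any diversity atom contains every diversity
atom. It follows that this Boolean subalgebra is a subalgebra of $\mathbf M$ in
which each block is a flexible atom. Thus every $k$-generated subalgebra of
$d(\mathbf M)$ is representable.

Suppose that $d(\mathbf M)\in\HR$. By Theorem~\ref{thm:variety} it has a relational
model $h$. Choose $(y_0,y_m)\in h(a_1^m)\setminus h(\bot)$. Since
$a_1^j\top=\top$, we can choose $y_{m-1},\dots,y_1$ in turn with
$(y_0,y_j)\in h(a_1^j)$ and $(y_j,y_{j+1})\in h(\top)$. For $i<j$ the pair
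$(y_i,y_j)$ lies in $h(\top)$. It does not lie in $h(\bot)$, since otherwise
$(y_0,y_m)$ would. So it lies in the image of exactly one atom. When $i\ge1$ this
atom is not $1$, since otherwise $(y_0,y_j)\in h(a_1^i\wedge a_1^j)=h(\bot)$.

By the choice of $m$, there are $1\le i<j<l$ such that the atoms $a,b,c$ of
$(y_i,y_j)$, $(y_j,y_l)$ and $(y_i,y_l)$ have the same colour. Then
$(y_i,y_l)\in h(ab\wedge c)=h(\bot)$, a contradiction.

Call this algebra $\A_k$. It lies outside $\mathsf K$, but satisfies every universal
sentence with at most $k$ quantifiers that is true in $\RDqRA$. This rules out a
bounded universal axiomatisation. Since $\RDqRA$ is a quasivariety, it also shows
that a non-principal ultraproduct of the $\A_k$ lies in $\RDqRA$. So $\mathsf K$ is
not finitely axiomatisable.
\end{proof}

\section{Representations of chains and small algebras}\label{sec:small}

Relational models can be built without attending to $\alpha$ or $\beta$. The next
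proof adapts the step-by-step construction of Andr\'eka and Mikul\'as~\cite{AM94}
so that it respects joins and, in part (ii), allows loops.

\begin{prop}\label{prop:P}
Let $\C$ be a residuated lattice. Let $P\subseteq C$ be closed under products, and
suppose that for all $a,b\in C$ and $p\in P$:
\begin{enumerate}[\normalfont (P1)]
\item if $p\le a\vee b$, then $p\le a$ or $p\le b$;
\item if $a\nle b$, then some $q\in P$ satisfies $q\le a$ and $q\nle b$;
\item if $p\le ab$, then $p\le qr$ for some $q,r\in P$ with $q\le a$ and $r\le b$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\normalfont (i)]
\item $\C$ has a relational model.
\item If $P$ also contains $1$ and is closed under $\wedge$, and multiplication
distributes over $\wedge$ within $P$, then $\C$ has a reflexive relational model.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{network} is a preorder $(X,V)$ with a map $\lambda\colon V\to C$ such that
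$\lambda(x,x)\le1$ and
\begin{equation}\label{eq:tri}
\lambda(x,z)\le\lambda(x,y)\lambda(y,z)\quad\text{whenever }x\,V\,y\,V\,z.
\end{equation}
For (i) we require $V$ to be antisymmetric, all loops to have label $1$, and all
other labels to lie in $P$. For (ii) we require all labels to lie in $P$. Call a
pair $(x,y)\in V$ an \emph{edge}, except that in case (i) we exclude the loops.

Start with a disjoint union of two-element chains, one with label $p$ for each
$p\in P$, and with all loops labelled $1$. We describe two ways to add a point $z$
without changing any old label.

\smallskip
\emph{Products.} Let $(x,y)$ be an edge with $\lambda(x,y)\le ab$, and choose $q,r$
by (P3). Put $z$ above the points $u$ with $u\,V\,x$ and below the points $v$ with
$y\,V\,v$. Set
\[
\lambda(u,z)=\lambda(u,x)\,q,\qquad\lambda(z,v)=r\,\lambda(y,v).
\]
Then $\lambda(x,z)\le a$ and $\lambda(z,y)\le b$. The instances of~\eqref{eq:tri}
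in which $z$ occurs once follow from the old instances and $\lambda(x,y)\le qr$. If
$(y,x)\notin V$, as always happens in case (i), put $\lambda(z,z)=1$. The remaining
instances are then trivial.

If $y\,V\,x$, put $w=r\,\lambda(y,x)\,q$ and $\lambda(z,z)=1\wedge w$. The old
instances and $\lambda(x,y)\le qr$ give
\[
w\le\lambda(z,v)\lambda(v,z),\quad \lambda(u,z)\le\lambda(u,z)\,w,\quad
\lambda(z,v)\le w\,\lambda(z,v),\quad w\le w^2,
\]
whenever these labels are defined. By distributivity within $P$, the remaining
instances of~\eqref{eq:tri} follow.

\smallskip
\emph{Residuals.} Let $(x,y)$ be an edge with $\lambda(x,y)\nle b/a$, so that
$a\nle\lambda(x,y)\backslash b$. By (P2) there is $q\in P$ with $q\le a$ and
$\lambda(x,y)\,q\nle b$. Put $z$ above the points $u$ with $u\,V\,y$, and set
$\lambda(u,z)=\lambda(u,y)\,q$ and $\lambda(z,z)=1$. This gives a network with
$\lambda(y,z)\le a$ and $\lambda(x,z)\nle b$. The case
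$\lambda(x,y)\nle a\backslash b$ is symmetric.

\smallskip
Iterate these steps, taking unions at limit stages, to treat every edge and every
$a,b$. Repeat this $\omega$ times. In the resulting network the edges form a
transitive relation. Let $h(a)$ be the set of edges with label below $a$. Then $h$
preserves meets, preserves joins by (P1), and is injective by (P2). It preserves
products and residuals by~\eqref{eq:tri} and the construction. In case (ii), $h(1)$
contains all loops.
\end{proof}

\begin{cor}\label{cor:chains}
A DqRA is representable whenever its residuated lattice reduct is a subdirect
product of chains. In particular, all totally ordered DqRAs and all MV-algebras are
representable.
\end{cor}

\begin{proof}
For a chain, take $P=C$ in Proposition~\ref{prop:P}(ii). Reflexive models pass to
products and subalgebras, so Theorem~\ref{thm:main} applies.
\end{proof}

This includes the representability of Sugihara monoids, proved in~\cite{CR-Sug}.

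\begin{cor}\label{cor:four}
Every DqRA with at most four elements is representable.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:chains} we may assume that the lattice is the four-element
Boolean lattice. If $1=\top$, then multiplication is meet and the residuated
lattice reduct is a product of two chains. Otherwise $1$ is an atom. Let $c$ be the
other atom, so that the residuated lattice is determined by $c^2$.

Both $0$ and $c\backslash0$ are atoms. This excludes $c^2=c$, which would give
$c\backslash1=\bot$ and $c\backslash c=\top$. If $c^2$ is $1$ or $\top$, we get a
reflexive model by sending $1$ to equality and $c$ to inequality on a set of two or
three points, respectively. If $c^2=\bot$, then Proposition~\ref{prop:P}(ii)
applies with $P=\{\bot,1,c\}$. Now use Theorem~\ref{thm:main}.
\end{proof}

Finally we separate the two kinds of model. The quasi-equation below is a form of an
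example proposed by Mikul\'as~\cite{Mik15}, which Kuznetsov~\cite{Kuz23} used to
refute strong completeness of the Lambek calculus with intersection for
unrelativised relational models.

\begin{lem}\label{lem:Q}
Every representable DqRA satisfies
\begin{equation}\label{eq:Q}
1\le xy\quad\Longrightarrow\quad1\le x(yx\wedge1)y.
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be a reflexive model and let $1\le ab$. For each point $v$ there is $w$
with $(v,w)\in h(a)$ and $(w,v)\in h(b)$. Then $(w,w)\in h(ba\wedge1)$, so
$(v,v)\in h(a(ba\wedge1)b)$. A weakening relation that contains the diagonal
contains $h(1)$.
\end{proof}

\begin{thm}\label{thm:notvar}
Some representable DqRA has a finite homomorphic image that is not representable.
Hence $\RDqRA$ is not a variety.
\end{thm}

\begin{proof}
Let $S=\{e,b,c\}$ be the monoid with identity $e$ in which $st=s$ for
$s,t\in\{b,c\}$. Order it by $e<b$ and $c<b$. Multiplication is monotone. So the
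five down-sets of $S$ form a residuated lattice $\D$, with product
$U_1\cdot U_2={\downarrow}(U_1U_2)$, unit $\{e\}$ and top $S$. The principal
down-sets are closed under products and satisfy (P1)--(P3). By
Proposition~\ref{prop:P}(i), $\D$ has a relational model.

Let $\mathbf G$ be the subalgebra of $\Ch(\D,S)$ formed by the $25$ sequences fixed
by ${-}{-}$. We write such a sequence as the pair of its even and odd entries. By
Theorem~\ref{thm:variety}, $\mathbf G^{\bowtie}\in\HR$.

The unit of $\mathbf G$ is $(\{e\},S)$. For $x=(S,S)$ and $y=(\{c\},S)$ we have
$xy=(S,S)\ge1$. The even entry of $yx\wedge1$ is $\{c\}\cap\{e\}=\varnothing$, so
the even entry of $x(yx\wedge1)y$ is empty too. Thus \eqref{eq:Q} fails in
$\mathbf G$. Pairing $x$ and $y$ with the unit of $\mathbf G^d$ shows that it fails
in $\mathbf G^{\bowtie}$. By Lemma~\ref{lem:Q}, $\mathbf G^{\bowtie}$ is not
representable.
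\end{proof}

\section{Conclusions}\label{sec:conclusions}

Whether a DqRA is representable depends only on its residuated lattice reduct, and
so does membership in the generated variety. The two conditions differ only in
whether the unit must be reflexive. Theorem~\ref{thm:notvar} and
Corollary~\ref{cor:undec} answer the first two questions of~\cite[Section~6]{CR}.
Like $\RRA$, the class $\RDqRA$ is not finitely axiomatisable and has an undecidable
membership problem for finite algebras. Unlike $\RRA$, it is not a variety and its
equational theory is decidable.

The representations given by Theorem~\ref{thm:chu} use infinite posets and do not
send a least element to $\varnothing$. So our characterisation does not address
representability over finite posets, or the bound-preserving representations
of~\cite{MR}. The following questions also remain.
\begin{enumerate}
\item Is there a non-representable relation algebra $\A$ with $d(\A)\in\HR$?
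\item Is it decidable whether a finite DqRA lies in $\HR$?
\item What is the complexity of the equational theory of $\RDqRA$? The bound on
orbits in Proposition~\ref{prop:fmp} is doubly exponential.
\item What is the least size of a non-representable DqRA? By
Corollaries~\ref{cor:undec} and~\ref{cor:four}, it is between $5$ and $16$.
\end{enumerate}

\end{document}
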